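# Approximation Schemes for Minimax Rank Aggregation

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ rankings of $m$ candidates, minimax rank aggregation asks for a ranking whose largest distance to an input ranking is as small as possible. For both the Kendall tau distance and the Spearman footrule, the best known polynomial-time approximation ratio was 2. We give deterministic polynomial-time approximation schemes (PTASs) for both distances. They follow from a stronger theorem that approximates the distances to all voters simultaneously, which also yields a PTAS for the Squared Kemeny rule. The starting point is the stable-subset argument used by Byrka and Sornat for Minimax Approval Voting.

## 1. Introduction

A *ranking* is a bijection $\pi:[m]\to[m]$, where $\pi(v)$ is the position of candidate $v$. The *Kendall tau distance* $K(\pi,\sigma)$ is the number of pairs of candidates that $\pi$ and $\sigma$ order differently. The *Spearman footrule* is $F(\pi,\sigma)=\sum_v|\pi(v)-\sigma(v)|$.

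Given votes $\sigma_1,\dots,\sigma_n$ with $n\ge2$, and a distance $d\in\{K,F\}$, *minimax rank aggregation* is the problem
$$\min_\pi\ \max_{i\in[n]} d(\pi,\sigma_i).$$
It is also called maximum rank aggregation or the center ranking problem.

### Previous results

For the *sum* of Kendall distances, Kenyon-Mathieu and Schudy [14] gave a PTAS. The minimax problem is NP-hard for $K$, even with four votes [6], and for $F$ [4].

Any input vote is a 2-approximation, by the triangle inequality. Li and Milenkovic [19] obtained ratio 2 for weighted and multiclass versions, and observed that their convex relaxations have integrality gap 2. Alvin and Chakraborty [1] obtained ratio $1+\varepsilon$ for random votes drawn from a Mallows model. They describe beating 2 for $K$ in the worst case, ideally by a PTAS, as a major challenge. To my knowledge, no constant ratio below 2 was known for either distance. For the related Ulam distance, there is no PTAS unless P = NP [3].

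The *Squared Kemeny rule* minimizes a weighted sum of squared Kendall distances. Lederer, Peters and Wąs [16] gave a $(2+\varepsilon)$-approximation and asked whether there is a PTAS.

### New results

**Theorem 1.** For $d\in\{K,F\}$ and $\varepsilon\in(0,1]$, minimax rank aggregation has a deterministic $(1+\varepsilon)$-approximation algorithm with running time $n^{\mathrm{poly}(1/\varepsilon)}m^{O(1)}$.

We prove a more general statement. Let $Q\subseteq\mathbb R^n$ be a polyhedron, given as the projection of an explicit rational linear system. Call $Q$ *roundable* if, from any rational solution with projection $t$, one can compute in polynomial time a ranking $\pi$ with $d(\pi,\sigma_i)\le t_i$ for all $i$.

**Theorem 2.** For $d\in\{K,F\}$ and $\varepsilon\in(0,1]$, one can deterministically construct, in time $n^{\mathrm{poly}(1/\varepsilon)}m^{O(1)}$, a list of roundable polyhedra with the following property. For every ranking $\pi^*$, some polyhedron in the list contains the point
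$$(1+\varepsilon)\big(d(\pi^*,\sigma_1),\dots,d(\pi^*,\sigma_n)\big).$$

**Corollary 3.** For both distances, each of the following objectives has a deterministic PTAS with the running time of Theorem 1. All weights are nonnegative rationals, and the time is also polynomial in their encoding length.

1. $\max_k\sum_i a_{ki}\,d(\pi,\sigma_i)$. This includes Theorem 1 and the multiclass average-distance problem of [19].
2. $\sum_i a_i\,d(\pi,\sigma_i)^2$. For $d=K$ this is the Squared Kemeny rule.
3. Any weighted sum of the quantities "sum of the $k$ largest distances", $k\in[n]$.

*Proof.* Apply Theorem 2 with $\varepsilon/3$. Minimize the objective, as a function of $t$, over each polyhedron, and round the best solution. In cases 1 and 3 the minimization is a linear program. In case 2 it is a convex quadratic program, which is solvable exactly in polynomial time [15]. Each objective is monotone on $\mathbb R^n_{\ge0}$ and homogeneous of degree at most 2, and $(1+\varepsilon/3)^2\le1+\varepsilon$. ∎

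The exponent in Theorem 1 must depend on $\varepsilon$, under standard assumptions. Cygan et al. [8] showed that binary Closest String has no $f(\varepsilon)N^{O(1)}$-time scheme unless FPT = W[1], where $N$ is the input size. They also showed that it has no $f(\varepsilon)N^{o(1/\varepsilon)}$-time scheme unless the Exponential Time Hypothesis fails.

Both bounds transfer by the standard encoding, in which bit $j$ determines the order of candidates $2j-1,2j$ in positions $2j-1,2j$. Between encoded strings, $K$ and $F/2$ equal the Hamming distance. An arbitrary ranking decodes, through the order of these pairs, to a string whose Hamming distance to each input is at most the corresponding value of $K$, and also of $F/2$.

### Method and credit

Byrka and Sornat [7], building on Li, Ma and Wang [18], measure the *inaccuracy* of a set of votes: how often their consensus contradicts the optimum. They show that some small set is *stable*, meaning that one more vote barely reduces its inaccuracy. They then fix the consensus coordinates and round a linear program on the others.

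For rankings the coordinates are pairs of candidates, and both steps destroy transitivity. We handle the Kendall distance in two stages.

* A stable set confines each candidate to a computable window of positions, and the windows have small total length (Section 4).
* Within these windows, all $n$ distances can be approximated simultaneously, with error a small fraction of the total length (Section 5). Here a second small set of votes is used to linearize all $n$ objectives.

Section 6 treats the footrule.

Several tools are adapted from elsewhere. Local moves and reduction to dense pieces appear in [14]. We also use region growing [17], linearization of dense quadratic programs [2], the potential argument of weak regularity [10, 21], disjunctive linear programs [5], shifted grids [13], and pessimistic estimators [20].

## 2. Preliminaries

We use the Diaconis–Graham inequalities $K\le F\le2K$ [9].

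For $p\in\mathbb R^m$, let $\operatorname{sort}(p)$ rank the candidates by increasing $p_v$, breaking ties by index. Exchanging two candidates that are out of order does not increase the $\ell_1$ distance to $p$. Hence
$$\|p-\operatorname{sort}(p)\|_1=\min_\pi\|p-\pi\|_1.\tag{1}$$

All our polyhedra are closed under increasing coordinates, so we may decrease $\varepsilon$ and assume that $1/\varepsilon$ is an integer. Set
$$\alpha=\varepsilon/4,\qquad \delta=\varepsilon^2/5376,\qquad q=1/\delta,\qquad \ell=\lceil\log_2n\rceil .$$

**Lemma 4 (rounding).** Let $0<\Delta\le M$ be rational, and put $\theta=\Delta^2/(4\ell M)$. Let $\xi_1,\dots,\xi_k$ be independent random variables with explicit finite rational distributions, and let $g_1,\dots,g_n$ be rational-valued functions of them. Suppose that:

* changing $\xi_j$ within its support changes each $g_i$ by at most $b_j$;
* $b_j\le\theta$ for all $j$, and $\sum_jb_j\le M$;
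* the expectations $\mathbb E[g_i\mid\xi_1,\dots,\xi_j]$ are computable in polynomial time.

Then one can find in deterministic polynomial time an outcome with $g_i\le\mathbb Eg_i+\Delta$ for all $i$.

*Proof.* Let $\mu=2\ell/\Delta$ and
$$Y_{ij}=\mathbb E[g_i\mid\xi_1,\dots,\xi_j]-\mathbb E[g_i\mid\xi_1,\dots,\xi_{j-1}].$$
Independence gives $|Y_{ij}|\le b_j$, so $|\mu Y_{ij}|\le\mu\theta\le1/2$.

The sequence $\Psi_j=\sum_i\prod_{j'\le j}(1+\mu Y_{ij'})$ is a martingale with $\Psi_0=n$. Fix the variables one at a time so that it never increases. At the end every product is positive and at most $n$. Since $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$,
$$g_i-\mathbb Eg_i=\sum_jY_{ij}\le\frac{\ln n}{\mu}+\mu\sum_jb_j^2\le\frac\Delta2+\mu\theta M=\Delta.\qquad∎$$

## 3. Stable sets of votes

Fix a target ranking $\pi^*$, which is used only in the analysis. Write $d_i=d(\pi^*,\sigma_i)$ and $D=\min_id_i$.

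For each vote $\sigma_j$, our list contains the roundable polyhedron
$$\{t: t_i\ge d(\sigma_j,\sigma_i)\text{ for all }i\}.\tag{2}$$
This handles $D=0$, so assume $D>0$.

The algorithm tries each vote as an *anchor*, and renames the candidates so that the anchor is the identity ranking $\mathrm{id}$. We analyze a trial in which $d(\pi^*,\mathrm{id})=D$.

**Lemma 5.** Let $\phi:2^{[n]}\to\mathbb R_{\ge0}$ satisfy $\phi(\emptyset)=D$. There is a set $X\subseteq[n]$ with $|X|\le1/\alpha$ such that
$$\sum_{j\in X}d(\sigma_j,\mathrm{id})\le\frac{2D}\alpha,\qquad \phi(X)-\phi(X\cup\{i\})\le\alpha d_i\quad\text{for all }i.\tag{3}$$

*Proof.* Start from $X=\emptyset$, and add any $i$ that violates the second inequality until none remains. The total decrease of $\phi$ is at most $D$, so $\sum_{j\in X}d_j\le D/\alpha$. Now use $d_j\ge D$ and $d(\sigma_j,\mathrm{id})\le d_j+D\le2d_j$. ∎

The algorithm tries every $X$ with $|X|\le1/\alpha$. The polyhedra constructed below are roundable in every trial. Correct guesses are needed only to show that one of them contains the point required by Theorem 2.

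## 4. Kendall distance: from a stable set to windows

Let $I(\pi)$ be the set of pairs that $\pi$ and $\mathrm{id}$ order differently. Then $K(\pi,\sigma)=|I(\pi)\triangle I(\sigma)|$. Define
$$E(X)=\bigcup_{j\in X}I(\sigma_j),\qquad \phi(X)=|I(\pi^*)\setminus E(X)|.$$
Thus $\phi(X)$ counts the pairs on which the anchor and the votes in $X$ unanimously contradict $\pi^*$. Take $X$ from Lemma 5, and regard $E=E(X)$ as a graph on the candidates.

For $0\le k\le m$, let $H_k$ be the set of candidates $v$ such that, for some $j\in X$, exactly one of $v$ and $\sigma_j(v)$ is at most $k$. Put $h_k=|H_k|$ and
$$w_v=2\deg_E(v)+6h_{v-1}+6h_v,\qquad W=\sum_vw_v.$$
These numbers depend only on the anchor and $X$, and $w_v\le14m$.

**Lemma 6 (windows).** We have $W\le56D/\alpha$. Moreover, there is a ranking $\pi$ with
$$|\pi(v)-v|\le w_v\ \text{ for all }v,\qquad K(\pi,\sigma_i)\le(1+2\alpha)d_i\ \text{ for all }i.$$

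*Proof.* By (3), $|E|\le2D/\alpha$ and $\sum_kh_k\le\sum_{j\in X}F(\sigma_j,\mathrm{id})\le4D/\alpha$. Hence $W\le4|E|+12\sum_kh_k\le56D/\alpha$.

*Surrogate costs.* Define
$$c_i(\pi)=K(\pi,\sigma_i)+2\,\big|(I(\pi)\cap I(\sigma_i))\setminus E\big|.$$
Stability gives
$$c_i(\pi^*)=d_i+2\big(\phi(X)-\phi(X\cup\{i\})\big)\le(1+2\alpha)d_i.$$
We can also write
$$c_i(\pi)=\big|(I(\pi)\triangle I(\sigma_i))\cap E\big|+|I(\pi)\setminus E|+|I(\sigma_i)\setminus E|.$$

When $\pi$ is replaced by another ranking, call a reversed pair *good* if it belongs to $I(\pi)\setminus E$, and *bad* otherwise. A good pair decreases every $c_i$ by one. A bad pair increases each $c_i$ by at most one.

Starting from $\pi^*$, make replacements with more good than bad pairs for as long as possible. Each replacement decreases all the $c_i$, so the process ends. The final ranking $\pi$ satisfies $K(\pi,\sigma_i)\le c_i(\pi)\le(1+2\alpha)d_i$, and

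> (∗) every replacement of $\pi$ reverses at least as many bad pairs as good pairs.

*Few candidates cross any cut.* Let
$$\chi_k=|\{v\le k:\pi(v)>k\}|=|\{v>k:\pi(v)\le k\}|.$$
We claim that $\chi_k\le3h_k$.

If $u\le k<v$ and $u,v\notin H_k$, then $\sigma_j(u)\le k<\sigma_j(v)$ for all $j\in X$. Such a pair is therefore not in $E$.

Let $P$ consist of the first $k$ candidates of $\pi$, and $P'$ of the rest. Set
$$U=\{u\in P'\setminus H_k:u\le k\},\qquad V=\{v\in P\setminus H_k:v>k\}.$$
Replace $\pi$ by the concatenation of $P\setminus V$, $U$, $V$, $P'\setminus U$, each in its original order.

Consider the candidates outside $H_k$. Those with index at most $k$ now precede those with index greater than $k$, and the order within each of these two classes is unchanged. So every reversed pair that avoids $H_k$ is good. This includes all $|U||V|$ pairs between $U$ and $V$.

Every reversed pair meets $U\cup V$, and every bad one also meets $H_k$. By (∗),
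$$|U||V|\le(|U|+|V|)\,h_k.$$
Thus $\min(|U|,|V|)\le2h_k$. Both sets have at least $\chi_k-h_k$ elements, which proves the claim.

*Each candidate stays in its window.* Suppose $\pi(v)>v$, and move $v$ to position $v$. This reverses the pairs $\{u,v\}$ with $v\le\pi(u)<\pi(v)$. Such a pair is good unless it is in $E$ or $u<v$. At most $\chi_{v-1}$ of these candidates have $u<v$. By (∗), at least half of the reversed pairs are bad, so
$$\pi(v)-v\le2\big(\deg_E(v)+\chi_{v-1}\big)\le w_v.$$
If $\pi(v)<v$, the symmetric argument gives $v-\pi(v)\le2(\deg_E(v)+\chi_v)\le w_v$. ∎

## 5. Kendall distance: optimizing within windows

**Proposition 7.** Let $w_v\in\{0,\dots,14m\}$ for $v\in[m]$, with $W=\sum_vw_v>0$. In time $n^{\mathrm{poly}(1/\delta)}m^{O(1)}$ one can construct a list of roundable polyhedra with the following property. For every ranking $\pi$ with $|\pi(v)-v|\le w_v$ for all $v$, one of them contains the point $(K(\pi,\sigma_i)+12\delta W)_{i\in[n]}$.

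This implies Theorem 2 for $K$. If $W=0$ in Lemma 6, then $\pi$ is the anchor and (2) suffices. Otherwise
$$K(\pi,\sigma_i)+12\delta W\le(1+2\alpha)d_i+672\,\delta D/\alpha\le(1+\varepsilon)d_i.$$

The rest of this section proves the proposition. Write $w(S)=\sum_{v\in S}w_v$.

### 5.1 Constantly many options per candidate

Let $\Lambda=\{-q,\dots,q\}$ be the set of *labels*, and let $s=2q+1$. An *option* is a pair $(v,a)\in[m]\times\Lambda$, and its *location* is $v+a\delta w_v$. Let $\prec$ order the options by location, then by candidate, then by label.

A *labeling* $x\in\Lambda^m$ has a location vector $p$, given by $p_v=v+x_v\delta w_v$. It defines the ranking $\pi_x=\operatorname{sort}(p)$, which orders the chosen options by $\prec$.

If $\pi$ respects the windows, then choosing the location nearest to each $\pi(v)$ gives $\|p-\pi\|_1\le\delta W/2$. By (1), this labeling satisfies
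$$K(\pi_x,\pi)\le F(\pi_x,\pi)\le2\|p-\pi\|_1\le\delta W.\tag{4}$$

### 5.2 Decomposition into blocks

The *owner* of a pair of candidates is the member with larger $w$, with ties broken by index. Define a graph $G$ on $[m]$. A pair $\{u,v\}$ with owner $u$ is an edge if
$$w_v>\delta w_u\quad\text{and}\quad|u-v|\le2w_u.$$
Each $u$ owns at most $4w_u$ edges, so any set $S$ spans at most $4w(S)$ edges.

**Lemma 8.** Let $C=165^2\delta^{-10}$. One can partition $[m]$ in polynomial time into *blocks* so that at most $\delta W$ edges of $G$ join different blocks, and
$$\sum_{B:\,|B|\ge2}|B|^2\le CW.$$

*Proof.* Let $R$ be the set of candidates not yet assigned to a block. It suffices to find a nonempty $B\subseteq R$ that has at most $\delta w(B)$ edges to $R\setminus B$, and that is a singleton or satisfies $|B|^2\le Cw(B)$. We then remove $B$ and repeat.

Choose $u\in R$ maximizing $L=w_u$. If $u$ has at most $\delta L$ neighbors in $R$, take $B=\{u\}$. This covers the case $L=0$.

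Otherwise let $B_j=\{v\in R:|v-u|\le2Lj\}$ for $j\ge1$. The neighbors of $u$ in $R$ lie in $B_1$ and have weight at least $\delta L$. Hence $w(B_j)\ge\delta^2L^2$.

Let $\partial_j$ be the number of edges between $B_j$ and $R\setminus B_j$. The endpoints of any edge within $R$ differ by at most $2L$. So $\partial_j\le8L^2$, and the edges counted by $\partial_j$ lie inside $B_{j+1}$. In particular, these edge sets are disjoint for different $j$.

If the test $\partial_k\le\delta w(B_k)$ fails for all $k\le j+1$, then
$$j\delta^3L^2\le\sum_{k\le j}\partial_k\le4w(B_{j+1})<4\partial_{j+1}/\delta\le32L^2/\delta.$$
So the test succeeds for some $k\le33\delta^{-4}$. Take $B=B_k$. Then $|B|\le4Lk+1\le165\delta^{-4}L$, and hence $|B|^2\le Cw(B)$. ∎

For a labeling $x$, define a tournament $T_x$ on the candidates:

* A pair within one block is ordered as in $\pi_x$.
* A pair $\{u,v\}$ in different blocks, with owner $u$, is ordered by comparing $(u,x_u)$ with $(v,0)$ under $\prec$.

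Let $f_i(x)$ be the number of pairs on which $T_x$ and $\sigma_i$ disagree.

**Lemma 9.** For all $x$ and $i$, we have $|f_i(x)-K(\pi_x,\sigma_i)|\le4\delta W$.

*Proof.* We count the pairs on which $T_x$ and $\pi_x$ differ. Let $\{u,v\}$ be such a pair, with owner $u$. Its members are in different blocks, and $(u,x_u)$ lies between $(v,0)$ and $(v,x_v)$ in $\prec$. Hence $|p_u-v|\le w_v$. Also $w_v\ge1$, since otherwise the options of $v$ are consecutive in $\prec$.

If $w_v>\delta w_u$, the pair is an edge of $G$, because $|u-v|\le w_u+w_v\le2w_u$. There are at most $\delta W$ such pairs.

Otherwise $\delta w_u\ge1$ and $|p_u-v|\le\delta w_u$. For each $u$ this leaves at most $2\delta w_u+1\le3\delta w_u$ choices of $v$, for a total of at most $3\delta W$. ∎

The functions $f_i$ split over the blocks. Let $\Omega_B=B\times\Lambda$, and let $x_B\in\{0,1\}^{\Omega_B}$ indicate the options chosen in $B$. Let $\prec_i$ order the options $(v,a)$ by $\sigma_i(v)$, then by $a$. Define:

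* $A_{iB}$, the symmetric 0/1 matrix on $\Omega_B$ that marks the pairs of options ordered differently by $\prec$ and $\prec_i$;
* $\gamma_{iB}(u,a)$, the number of pairs owned by $u$ and leaving $B$ on which $T_x$ and $\sigma_i$ disagree when $x_u=a$.

Then
$$f_i(x)=\sum_Bf_{iB}(x_B),\qquad\text{where}\quad f_{iB}(y)=\langle\gamma_{iB},y\rangle+\tfrac12y^{\mathsf T}A_{iB}\,y.$$

Both orders sort the options of a single candidate by label, so the corresponding entries of $A_{iB}$ vanish. In particular $A_{iB}=0$ for singleton blocks. Call $y\in[0,1]^{\Omega_B}$ a *fractional labeling* if each $y(v,\cdot)$ is a probability distribution. For such $y$, the value $f_{iB}(y)$ is the expectation of $f_{iB}$ when the labels are drawn independently from these distributions.

Changing the label of $v\in B$ can affect the $|B|-1$ pairs within $B$ that contain $v$. It can also affect pairs $\{u,v\}$ that leave $B$ and are owned by $v$, but only if $|u-v|\le w_v$. So it changes $f_{iB}$ by at most
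$$b_v=2w_v+|B|-1.$$
Consequently $f_{iB}$ varies by at most $b_B=\sum_{v\in B}b_v$ over all fractional labelings. By Lemma 8,
$$\sum_Bb_B=\sum_vb_v\le M:=(C+2)W.\tag{5}$$

### 5.3 A second stable set of votes

We next approximate $x_B$ by a vector from a list of constant size. The lists of all blocks are generated by one short sequence of voters. Sharing the sequence keeps the enumeration in Section 5.4 polynomial.

Set $\eta=\delta/(4s^2C)$ and $\kappa=(2\eta^{-2}+1)^{\eta^{-3}}$. Note that $1/\eta$ is an integer.

**Lemma 10.** Given a sequence $\mathbf i$ of at most $\eta^{-3}$ voters, one can construct lists $Z_B(\mathbf i)\subseteq[0,1]^{\Omega_B}$ of size at most $\kappa$, in time polynomial in $\kappa$, $n$ and $m$, so that the following holds. For every labeling $x$, there are such a sequence $\mathbf i$ and vectors $z_B\in Z_B(\mathbf i)$ with
$$\sum_B\|A_{iB}(x_B-z_B)\|_1\le\delta W\qquad\text{for all }i\in[n].\tag{6}$$

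*Proof.* Singleton blocks get the list $\{0\}$ and contribute nothing to (6), so we ignore them. Let $\nu_B=|\Omega_B|$ and $\Sigma=\sum_{|B|\ge2}\nu_B^2\le s^2CW$.

*Representative rows.* Row $\omega$ of $A_{iB}$ is the indicator of
$$\{\omega':\omega'\prec\omega\}\ \triangle\ \{\omega':\omega'\prec_i\omega\}.$$
Let $\operatorname{rk}(\omega)$ and $\operatorname{rk}_i(\omega)$ be the sizes of these two subsets of $\Omega_B$. Give $\omega$ the type
$$\big(\lfloor \operatorname{rk}(\omega)/(\eta\nu_B)\rfloor,\ \lfloor \operatorname{rk}_i(\omega)/(\eta\nu_B)\rfloor\big).$$
There are at most $\eta^{-2}$ types. Predecessor sets in a linear order are nested, so two rows of the same type differ in at most $2\eta\nu_B$ entries. Let $\mathcal R_{iB}$ contain one row of each type that occurs.

*The lists.* Start from $z=0$ and process the voters of $\mathbf i$ in order. At voter $i$, either leave $z$ unchanged, or replace it by $z\pm\eta r$ for some $r\in\mathcal R_{iB}$ and clip every coordinate to $[0,1]$. Let $Z_B(\mathbf i)$ be the set of possible results. It has at most $\kappa$ members, and their entries are multiples of $\eta$.

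*The sequence.* Fix $x$, and start with the empty sequence and all $z_B=0$. Say that voter $i$ *objects* in $B$ if
$$|\langle r,x_B-z_B\rangle|>\eta\nu_B\quad\text{for some }r\in\mathcal R_{iB}.$$
Suppose the blocks in which some voter $i$ objects have $\sum\nu_B^2>\eta\Sigma$. Append $i$ to the sequence. In each of these blocks, update $z_B$ using a witnessing row $r$ and the sign of $\langle r,x_B-z_B\rangle$. Repeat while such a voter exists.

We have $\|r\|_2^2\le\nu_B$, and clipping does not increase the distance to $x_B$. So each update decreases $\|x_B-z_B\|_2^2$ by at least $2\eta^2\nu_B-\eta^2\nu_B=\eta^2\nu_B$. The nonnegative potential
$$\sum_B\nu_B\|x_B-z_B\|_2^2$$
is initially at most $\Sigma$, and it drops by more than $\eta^3\Sigma$ with each appended voter. The process therefore stops after at most $\eta^{-3}$ voters.

Now fix any voter $i$. If $i$ does not object in $B$, every entry of $A_{iB}(x_B-z_B)$ has absolute value at most $\eta\nu_B+2\eta\nu_B$. Such blocks contribute at most $3\eta\Sigma$ to (6). Each remaining block contributes at most $\nu_B^2$, for a total of at most $\eta\Sigma$. Finally, $4\eta\Sigma\le\delta W$. ∎

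### 5.4 The polyhedra

Define
$$\hat f_{iB}(y,z)=\langle\gamma_{iB},y\rangle+\tfrac12y^{\mathsf T}A_{iB}z+\tfrac12\|A_{iB}(y-z)\|_1.$$
For $y\in[0,1]^{\Omega_B}$ we have $|y^{\mathsf T}A_{iB}(y-z)|\le\|A_{iB}(y-z)\|_1$. Therefore
$$f_{iB}(y)\le\hat f_{iB}(y,z)\le f_{iB}(y)+\|A_{iB}(y-z)\|_1.\tag{7}$$

Let $\Delta=\delta W$ and $\theta=\Delta^2/(4\ell M)$. Call a block *heavy* if $b_B>\theta$, and a candidate *heavy* if $b_v>\theta$. By (5), the number of each is at most
$$M/\theta=4\ell(C+2)^2/\delta^2=\mathrm{poly}(1/\delta)\log n.$$

A *guess* consists of a sequence $\mathbf i$ as in Lemma 10, a member of $Z_B(\mathbf i)$ for each heavy block $B$, and a label for each heavy candidate. The number of guesses is at most
$$(n+1)^{\eta^{-3}}(\kappa s)^{M/\theta}=n^{\mathrm{poly}(1/\delta)}.$$

For each guess we write a system in the variables $t\in\mathbb R^n$, $\lambda_{Bz}\ge0$ and $y_{Bz}\in\mathbb R_{\ge0}^{\Omega_B}$. Here $B$ ranges over the blocks and $z$ over $Z_B(\mathbf i)$. The constraints are:

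* $\sum_z\lambda_{Bz}=1$ for all $B$;
* $\sum_ay_{Bz}(v,a)=\lambda_{Bz}$ for all $B$, $z$ and $v\in B$;
* $\lambda_{Bz}=1$ if $B$ is heavy and $z$ is its guessed vector;
* $y_{Bz}(v,a)=0$ if $v$ is heavy and $a$ is not its guessed label;
* for all $i$,
$$t_i\ge6\delta W+\sum_{B,z}\Big(\langle\gamma_{iB},y_{Bz}\rangle+\tfrac12y_{Bz}^{\mathsf T}A_{iB}z+\tfrac12\|A_{iB}(y_{Bz}-\lambda_{Bz}z)\|_1\Big).\tag{8}$$

The vectors $z$ are constants. After adding variables for the absolute values, this is a linear system of size polynomial in $\kappa$, $n$ and $m$. We put its projection onto $t$ in the list.

**The required point is covered.** Given $\pi$, take $x$ from (4), and take $\mathbf i$ and $(z_B)$ from Lemma 10. Consider the guess consistent with these choices. Set $\lambda_{Bz_B}=1$ and $y_{Bz_B}=x_B$, and set all other $\lambda$ and $y$ variables to zero. By (7), (6), Lemma 9 and (4), the right side of (8) is
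$$6\delta W+\sum_B\hat f_{iB}(x_B,z_B)\le f_i(x)+7\delta W\le K(\pi,\sigma_i)+12\delta W.$$

**Every polyhedron is roundable.** Take any rational solution. If $\lambda_{Bz}>0$, then $\bar y_{Bz}=y_{Bz}/\lambda_{Bz}$ is a fractional labeling, and the corresponding summand in (8) equals $\lambda_{Bz}\hat f_{iB}(\bar y_{Bz},z)$. If $\lambda_{Bz}=0$, the summand is zero. By (7),
$$\sum_{B,z:\,\lambda_{Bz}>0}\lambda_{Bz}\,f_{iB}(\bar y_{Bz})\le t_i-6\delta W.$$

We apply Lemma 4 twice. First, let each block independently choose $\bar y_{Bz}$ with probability $\lambda_{Bz}$. For heavy blocks the choice is deterministic. Any other block affects $\sum_Bf_{iB}$ by at most $b_B\le\theta$. By (5) and Lemma 4, we can find fractional labelings $\bar y_B$ with
$$\sum_Bf_{iB}(\bar y_B)\le t_i-5\delta W\quad\text{for all }i.$$

Second, let each candidate $v\in B$ independently choose a label from $\bar y_B(v,\cdot)$. For heavy candidates the choice is deterministic. Any other candidate affects $f_i$ by at most $b_v\le\theta$. Lemma 4 gives a labeling $x$ with $f_i(x)\le t_i-4\delta W$ for all $i$. In both applications, conditional expectations are computed by evaluating the functions $f_{iB}$.

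By Lemma 9, $K(\pi_x,\sigma_i)\le t_i$ for all $i$. This proves Proposition 7, and with it Theorem 2 for the Kendall distance. ∎

## 6. The Spearman footrule

Now let $d=F$, with the anchor, $d_i$ and $D$ as in Section 3.

### 6.1 Windows

Let $J_v(X)$ be the smallest interval of integers that contains $v$ and all $\sigma_j(v)$ with $j\in X$. Define
$$\phi(X)=\sum_v\operatorname{dist}\big(\pi^*(v),J_v(X)\big).$$
Then $\phi(\emptyset)=D$. Take $X$ from Lemma 5, and write $J_v=J_v(X)$ and $w_v=\max J_v-\min J_v$. By (3),
$$W:=\sum_vw_v\le\sum_{j\in X}F(\sigma_j,\mathrm{id})\le2D/\alpha.$$

For $p\in[m]^m$, let $N_k(p)=|\{v:p_v\le k\}|$. The sets $\{v:p_v\le k\}$ and $\{v:\operatorname{sort}(p)(v)\le k\}$ are nested. Summing the sizes of their symmetric differences over $k\in[m]$ gives
$$\|p-\operatorname{sort}(p)\|_1=\sum_{k\in[m]}|N_k(p)-k|.$$
Define
$$g_i(p)=\|p-\sigma_i\|_1+\sum_{k\in[m]}|N_k(p)-k|.$$
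By (1), the second term is the distance from $p$ to the set of rankings. The triangle inequality gives
$$F(\operatorname{sort}(p),\sigma_i)\le g_i(p),\qquad|g_i(p)-g_i(p')|\le2\|p-p'\|_1.\tag{9}$$

Let $p^*_v$ be the point of $J_v$ nearest to $\pi^*(v)$. Then
$$g_i(p^*)\le\|p^*-\sigma_i\|_1+\|p^*-\pi^*\|_1=d_i+2\big(\phi(X)-\phi(X\cup\{i\})\big)\le(1+2\alpha)d_i.\tag{10}$$
The equality holds coordinate by coordinate. It is immediate when $\pi^*(v)\in J_v$. Otherwise assume by symmetry that $\pi^*(v)>p_v^*=\max J_v$. Adding voter $i$ decreases the $v$-th term of $\phi$ by
$$e=\begin{cases}0&\text{if }\sigma_i(v)\le p_v^*,\\ \sigma_i(v)-p_v^*&\text{if }p_v^*<\sigma_i(v)\le\pi^*(v),\\ \pi^*(v)-p_v^*&\text{if }\sigma_i(v)>\pi^*(v).\end{cases}$$
In each case $|p_v^*-\sigma_i(v)|+|p_v^*-\pi^*(v)|=|\pi^*(v)-\sigma_i(v)|+2e$.

If $W=0$, then $p^*$ is the anchor and (2) suffices. Assume $W>0$.

### 6.2 The polyhedra

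Set
$$\Delta=\delta W,\qquad M=2W,\qquad\theta=\frac{\Delta^2}{4\ell M},\qquad\tau=\frac{\delta^3\theta}4,\qquad L=\lceil\tau/\delta\rceil.$$

Call $v$ *long* if $w_v>\tau$, and *short* otherwise. There are at most $W/\tau=32\ell/\delta^5$ long candidates. For each of them, guess and fix a position among
$$\min J_v+\lceil j\delta w_v\rceil,\qquad j=0,\dots,q.$$
One of these is within $\delta w_v$ of $p^*_v$. The total number of guesses is $n^{\mathrm{poly}(1/\delta)}$.

Partition the integers into *cells* of $L$ consecutive integers. The interval $J_v$ of a short candidate meets more than one cell for at most a fraction $w_v/L\le\delta$ of the $L$ possible shifts. Choose a shift for which the short candidates split in this way carry at most a $\delta$ fraction of the weight of all short candidates. Fix each of them at position $v$, and do the same for candidates with $w_v=0$.

The remaining candidates are *free*. Each has $1\le w_v\le\tau$, and its interval lies in one cell.

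For each guess we write a system whose variables are $t$ and a probability distribution $y_v$ on $J_v$ for every $v$. For a fixed candidate, $y_v$ must be the point mass at its fixed position. With $\bar N_k=\sum_v\sum_{j\le k}y_v(j)$, require
$$t_i\ge2\delta W+\sum_v\sum_{j\in J_v}y_v(j)\,|j-\sigma_i(v)|+\sum_{k\in[m]}|\bar N_k-k|\qquad\text{for all }i.\tag{11}$$
This becomes linear after adding variables for the absolute values. We put its projection onto $t$ in the list.

**The required point is covered.** For the right guess, moving the fixed candidates from $p^*$ to their fixed positions gives a vector $\hat p$ with $\|\hat p-p^*\|_1\le\delta W$. Use the point masses at $\hat p$. By (9) and (10), the right side of (11) is
$$2\delta W+g_i(\hat p)\le(1+2\alpha)d_i+4\delta W\le(1+\varepsilon)d_i.$$

**Every polyhedron is roundable.** Given a rational solution, we construct a random vector $p$ with marginals $y_v$. For a cell $\Gamma$, let $V_\Gamma$ be the set of free candidates with $J_v\subseteq\Gamma$. For $k\in\Gamma$, the count $N_k(p)$ is an integer constant plus $|\{v\in V_\Gamma:p_v\le k\}|$. Different cells are sampled independently, in one of two ways.

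*Case 1: $2w(V_\Gamma)\le\theta$.* Consider all families $(y'_v)_{v\in V_\Gamma}$ of distributions on the intervals $J_v$ such that each prefix sum
$$\sum_{v\in V_\Gamma}\sum_{j\le k}y'_v(j)$$
lies between the floor and the ceiling of its value at $y$. These families form a network flow polytope with integer bounds. Indeed, each $v$ sends one unit to points of $J_v$, from which it travels rightward along the cell to a sink, and the prefix sums are the flows on the rightward arcs.

This polytope is integral. By the algorithmic form of Carathéodory's theorem, a rational point of an explicit polytope can be written in polynomial time as a convex combination of vertices [11, 12]. Do this for $y$, and sample one vertex according to the coefficients. This single random variable determines $p$ on all of $V_\Gamma$.

For $k\in\Gamma$ we then have $N_k(p)\in\{\lfloor\bar N_k\rfloor,\lceil\bar N_k\rceil\}$. The function $|\cdot-k|$ is affine between consecutive integers, so $\mathbb E|N_k(p)-k|=|\bar N_k-k|$.

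*Case 2: $2w(V_\Gamma)>\theta$.* Sample the candidates of $V_\Gamma$ independently. A free candidate exists, so $\tau\ge1$ and
$$L\le2\tau/\delta=\delta^2\theta/2<\delta^2w(V_\Gamma).$$
For $k\in\Gamma$, the variance of $N_k(p)$ is at most
$$u_k=|\{v\in V_\Gamma:\min J_v\le k<\max J_v\}|,$$
and $\sum_{k\in\Gamma}u_k=w(V_\Gamma)$. By Cauchy–Schwarz,
$$\sum_{k\in\Gamma}\mathbb E|N_k(p)-\bar N_k|\le\sum_{k\in\Gamma}\sqrt{u_k}\le\sqrt{L\,w(V_\Gamma)}\le\delta\,w(V_\Gamma).$$

Summing over the cells and using (11), we obtain $\mathbb Eg_i(p)\le t_i-\delta W$.

By (9), a cell variable from Case 1 affects $g_i$ by at most $2w(V_\Gamma)\le\theta$. A candidate variable from Case 2 affects it by at most $2w_v\le2\tau\le\theta$. These bounds sum to at most $M$.

The conditional expectations are computable in polynomial time. Up to a constant, each $N_k$ is either a function of one variable or a sum of independent Bernoulli variables, whose distribution is found by convolution.

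Lemma 4 now gives $p$ with $g_i(p)\le t_i$ for all $i$. By (9), the ranking $\operatorname{sort}(p)$ satisfies $F(\operatorname{sort}(p),\sigma_i)\le t_i$ for all $i$. This completes the proof of Theorem 2, and hence of Theorem 1 and Corollary 3. ∎

## 7. Concluding remark

Theorem 1 settles the existence of a PTAS for minimax rank aggregation under both distances, and Corollary 3 does the same for the Squared Kemeny rule. The polynomial in the exponent of $n$ has large degree and has not been optimized. The best possible exponent, between the conditional lower bound of order $1/\varepsilon$ and our $\mathrm{poly}(1/\varepsilon)$, remains open.
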